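\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\title{Convex Polytopes in Restricted Point Sets:\\ Sharp Dependence on Density and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

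\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in general position in $\R^d$ whose largest distance is at most $\alpha\sqrt[d]{n}$ times their smallest distance. Let $c_{d,\alpha}(n)$ be the largest size of a convex independent subset that such points always contain. Bukh and Dong proved that $c_{d,\alpha}(n)=\Theta_{d,\alpha}\bigl(n^{\frac{d-1}{d+1}}\bigr)$ for $\alpha\ge2$. We determine the dependence on both $\alpha$ and $d$. For every $d\ge2$, every $\alpha$ above the sphere packing threshold $\alpha_d$, and all large $n$,
\[
c_{d,\alpha}(n)=\Theta\Bigl(\bigl(\alpha-\alpha_d+\tfrac1d\bigr)^{-\frac d{d+1}}\,n^{\frac{d-1}{d+1}}\Bigr)
\]
with absolute implied constants. More precisely, a variational problem gives $c_{d,\alpha}(n)$ within a factor $1+O(\frac{\log d}d)$, and an explicit formula gives it within a factor $\frac32+O(\frac{\log d}d)$.
\end{abstract}

\section{Introduction}

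\paragraph{Background.}
A finite subset of $\R^d$ is \emph{in general position} if every hyperplane contains at most $d$ of its points. It is \emph{convex independent} if, in addition, each of its points is a vertex of its convex hull. Erd\H os and Szekeres \cite{ES} showed that $n$ points in general position in the plane have a convex independent subset of size $\Omega(\log n)$. The right answer is $(1+o(1))\log_2n$, by a theorem of Suk \cite{Suk}.

Evenly spaced sets behave differently. The \emph{spread} of a point set is the ratio between its largest and its smallest distance. Denote by $c_{d,\alpha}(n)$ the minimum, over all $n$-point sets in general position in $\R^d$ of spread at most $\alpha\sqrt[d]n$, of the size of a largest convex independent subset. Let $\delta_d$ be the maximal density of a packing of congruent balls in $\R^d$, and put
\[
\alpha_d\eqdef\delta_d^{-1/d}\in(1,2).
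\]
For large $n$ such sets exist if $\alpha>\alpha_d$. By the isodiametric inequality they do not exist if $\alpha<\alpha_d$.

The study of $c_{2,\alpha}(n)$ was begun by Alon, Katchalski and Pulleyblank \cite{AKP}, and Valtr \cite{Valtr} proved that it has order $n^{1/3}$. Bukh and Dong \cite{BD} proved for all $d\ge2$ and $\alpha\ge2$ that
\[
\beta(d,\alpha)\,n^{\frac{d-1}{d+1}}\le c_{d,\alpha}(n)\le\gamma(d)\,n^{\frac{d-1}{d+1}}.
\]
The case $d=3$ was obtained independently by Dumitrescu and T\'oth \cite{DT}. These results leave the following question open.

\begin{question}\label{ques}
For large $n$, how does $c_{d,\alpha}(n)/n^{\frac{d-1}{d+1}}$ depend on $\alpha$ and on $d$?
\end{question}

The closest work concerns sets of spread $O(n^\tau)$. The lower bound $\Omega\bigl(n^{1-2d\tau/(d+1)}\bigr)$ appears in \cite{Valtr} for $d=2$, in \cite{DT} for $d=3$, and in the recent paper of Anti\'c, Balko, Furukawa, Gli\v si\'c and Valtr \cite{ABFGV} for all $d$. It corresponds to the rate of decay $\alpha^{-2d/(d+1)}$. Valtr's planar upper bound $O(n^{2(1-\tau)/3})$ corresponds to the rate $\alpha^{-2/3}$. The paper \cite{ABFGV} also gives polynomial lower and upper bounds for every $\tau<1$, and reproves the upper bound of \cite{BD} for large $\alpha$ by a random construction.

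\paragraph{Results and paper organization.}
We answer Question~\ref{ques} up to absolute constants. There are $\beta,\gamma>0$ such that for all $d\ge2$, all $\alpha>\alpha_d$ and all $n\ge n_0(d,\alpha)$,
\begin{equation}\label{eq:main}
\beta\,\bigl(\alpha-\alpha_d+\tfrac1d\bigr)^{-\frac d{d+1}}n^{\frac{d-1}{d+1}}
\le c_{d,\alpha}(n)\le
\gamma\,\bigl(\alpha-\alpha_d+\tfrac1d\bigr)^{-\frac d{d+1}}n^{\frac{d-1}{d+1}}.
\end{equation}
So the true rate of decay in $\alpha$ is $\alpha^{-d/(d+1)}$. For fixed $\alpha>2$, neither constant in the theorem of Bukh and Dong needs to depend on the dimension.

The estimate \eqref{eq:main} follows from three sharper theorems. Let $\omega_d$ be the volume of the unit ball in $\R^d$. For a continuous function $f\ge0$ on $\R^d$, define
\[
\Omega(f)\eqdef\sup_K\int_{\partial K}f^{\frac d{d+1}}\kappa^{\frac1{d+1}}\,dS,
\]
where $K$ ranges over all convex bodies and $\kappa$ is the Gauss curvature. For $a>1$, call a continuous $f\colon\R^d\to[0,1]$ \emph{$a$-admissible} if $\int f>\omega_d$ and $\supp f$ has diameter at most $2a$. Set
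\[
\Lambda_d(a)\eqdef\frac1{2\omega_d}\inf\{\Omega(f):f\text{ is $a$-admissible}\}.
\]
In the next three statements $C$ is an absolute constant, so that $d^{C/d}=1+O(\frac{\log d}d)$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $\alpha>\alpha_d$. For large $n$, every $n$-point set in general position in $\R^d$ of spread at most $\alpha\sqrt[d]n$ has a convex independent subset of size at least $d^{-C/d}\Lambda_d(\alpha/\alpha_d)\,n^{\frac{d-1}{d+1}}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $d\ge2$ and $\alpha>\alpha_d$. For large $n$, some $n$-point set in general position in $\R^d$ of spread at most $\alpha\sqrt[d]n$ has no convex independent subset of size more than $d^{C/d}\Lambda_d(\alpha/\alpha_d)\,n^{\frac{d-1}{d+1}}$.
\end{theorem}

\begin{theorem}\label{thm:value}
Let $d\ge2$ and $a>1$, and let $b\in(0,1)$ solve $b^d+db^{d-1}(a-b)=1$. Then
\[
\frac d2\,b^{\frac{d(d-1)}{d+1}}\le\Lambda_d(a)\le d^{C/d}\,\theta(a)\cdot\frac d2\,b^{\frac{d(d-1)}{d+1}},
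\qquad\text{where }\theta(a)\eqdef\min\Bigl\{\frac32,\ ae^{(a^{-2}-1)/2}\Bigr\}.
\]
\end{theorem}

To obtain \eqref{eq:main}, put $X=b^{1-d}$ and $Y=1+d(a-1)$. The equation for $b$ reads $X=Y+(d-1)(1-b)$. Thus $Y\le X\le Y+\log X\le Y+X/e$, and hence $X=\Theta(Y)$.

Since $\theta(a)=1+O((a-1)^2)$, the explicit bounds match asymptotically near the threshold. For instance, if $d\to\infty$ and $1/d\ll\alpha-\alpha_d\ll1$, then for $n\ge n_0(d,\alpha)$ we have
\[
c_{d,\alpha}(n)=\Bigl(\frac12+o(1)\Bigr)\frac{\alpha_d}{\alpha-\alpha_d}\,n^{\frac{d-1}{d+1}}.
\]
We do not prove that the ratio in Question~\ref{ques} converges for fixed $d$ and $\alpha$. The endpoint $\alpha=\alpha_d$ and the exact value of $\Lambda_d(a)$ also remain open, and we make no attempt to bound $n_0$.

Section~\ref{sec:affine} collects facts about $\Omega$. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Like \cite{Valtr,DT,BD}, we apply the second moment method near a randomly placed surface. The new step is to bend the surface towards the point set at every scale first. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. The construction is random, as in \cite{ABFGV}, and we analyze it by a fingerprint argument in the spirit of Kleitman and Winston \cite{KW}, using the illumination bodies of Section~\ref{sec:illum}. Theorem~\ref{thm:value} is proved in Section~\ref{sec:value}. The link between convex position and affine surface area goes back to work of B\'ar\'any on random points in the plane; see \cite{Barany,AB}.

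\section{Weighted affine surface area}\label{sec:affine}

\paragraph{Definitions and notations.}
Throughout,
\[
k\eqdef d-1,\qquad p\eqdef\frac{d+1}d,\qquad q\eqdef\frac{d-1}{d+1}.
\]
We write $|X|$ for Lebesgue measure, $\#X$ for cardinality, and $B$ for the unit ball of $\R^d$. For a symmetric $k\times k$ matrix $A$, put $\psi_A(x)\eqdef\frac12\langle Ax,x\rangle$. The implied constant in $d^{O(1/d)}$ is always absolute. Other implied constants may depend on $d$ and on the objects fixed in each proof.

Convex bodies have nonempty interior. For a convex body $K$, let $\mu_K$ be the measure $\kappa^{1/(d+1)}dS$ on $\partial K$, where $\kappa$ exists almost everywhere by Aleksandrov's theorem. Its total mass $\as(K)$ is the \emph{affine surface area} of $K$. We use the following standard facts; see \cite{Schneider}, and \cite{Hug} for the formula in \ref{A3}.
\begin{enumerate}[label=(A\arabic*)]
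\item\label{A1} Where $\partial K$ is the graph of a convex function $G$, we have $d\mu_K=(\det D^2G)^{1/(d+1)}dx$. Here $D^2G$ is the density of the absolutely continuous part of the distributional Hessian. Likewise, $\det D^2G$ is the density of the absolutely continuous part of the Monge--Amp\`ere measure $\mathrm{MA}(G)$. The measure $\mathrm{MA}(G)$ is weakly continuous under uniform convergence of $G$.
\item\label{A2} The measure $\mu_K$ is carried by the extreme points of $K$. We have $\as(K)=O(|K|^q)$ and $\as(\lambda K)=\lambda^{dq}\as(K)$.
\item\label{A3} Let $h_K$ be the support function of $K$, and let $F_K$ be the density of the absolutely continuous part of the surface area measure $S_K$. Then $F_K$ is almost everywhere the product of the principal radii of curvature, and for continuous $w$ we have
\[
\int w\,d\mu_K=\int_{S^{d-1}}w(\nabla h_K(u))\,F_K(u)^{1/p}\,du.
\]
\end{enumerate}

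Suppose convex bodies $K_i$ converge to a convex body $K$, and let $z\in\partial K$. Take orthonormal coordinates $(x,y)\in\R^k\times\R$ whose $y$-axis points from $z$ to an interior point of $K$. Near $z$, the bodies $K$ and $K_i$ (for large $i$) are epigraphs of convex functions $G$ and $G_i$, and $G_i\to G$ uniformly. We call such a neighborhood a \emph{chart}.

\paragraph{Properties.}
The functional $\Omega$ is monotone and subadditive. It satisfies $\Omega(\lambda f)=\lambda^{1/p}\Omega(f)$ and $\Omega(f(\cdot/\lambda))=\lambda^{dq}\Omega(f)$.

\begin{observation}\label{obs:smooth}
The supremum defining $\Omega(f)$ may be restricted to smooth bodies of positive curvature.
\end{observation}

\begin{proof}
Average $h_K$ over rotations against a smooth approximate identity on $\mathrm{SO}(d)$, and add a small positive constant. This gives smooth bodies $K_i$ of positive curvature. Almost everywhere we have $\nabla h_{K_i}\to\nabla h_K$ and, by the concavity of $\det^{1/k}$, also $\liminf F_{K_i}\ge F_K$. Apply Fatou's lemma in \ref{A3}.
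\end{proof}

\begin{proposition}\label{prop:stable}
Let $a>1$. Let $f_i\colon\R^d\to[0,1]$ be continuous functions with $\int f_i\to\omega_d$ whose supports have diameter at most $2a+o(1)$. Then $\liminf\Omega(f_i)\ge2\omega_d\Lambda_d(a)$.
\end{proposition}

\begin{proof}
After homotheties of ratio $1-o(1)$, we may assume that the bodies $K_i\eqdef\conv(\supp f_i)$ have diameter at most $2a$. After translating and passing to a subsequence, they converge to a body $K$ with $|K|\ge\omega_d$. Let $\veps>0$ be small.

If $|K|>\omega_d$, then for large $i$ the function $(1-\veps)f_i+\veps\chi_i$ is $a$-admissible for a suitable continuous $0\le\chi_i\le\mathbf 1_{K_i}$. Hence $2\omega_d\Lambda_d(a)\le\Omega(f_i)+O(\veps^{1/p})$.

If $|K|=\omega_d$, then $f_i\to\mathbf 1_K$ in $L^1$. Averaging over small translations gives $\liminf\Omega(f_i)\ge\as(L)$ for every convex body $L$ in the interior of $K$. The body $K'\eqdef(1-\veps)K+\veps aB$ has diameter at most $2a$, and $|K'|>\omega_d$ by the Brunn--Minkowski inequality. So it supports an $a$-admissible function, and $2\omega_d\Lambda_d(a)\le\sup_{L\subseteq K'}\as(L)$. Finally, a homothety of ratio $1-O(\veps)$ maps $K'$ into the interior of $K$.
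\end{proof}

For a compact set $E$, let $\as^*(E)$ be the supremum of $\as(K)$ over convex bodies whose extreme points lie in $E$. The next proposition replaces a density by a union of thin slabs.

\begin{proposition}\label{prop:slabs}
If $f$ is $a$-admissible and $\veps>0$, then there is a compact set $E\subseteq\supp f$ whose interior has volume greater than $\omega_d$ and for which $\as^*(E)\le\Omega(f)+\veps$.
\end{proposition}

\begin{proof}
Let $E_i\eqdef\{z\in\supp f:\dist(iz_1,\Z)\le f(z)/2\}$. The volume of its interior tends to $\int f$. It suffices to show that $\limsup\as(K_i)\le\Omega(f)$ whenever the extreme points of $K_i$ lie in $E_i$. By \ref{A2} and compactness, we may assume that $K_i$ tends to a convex body $K$, and that $\mu_{K_i}$ tends weakly to a measure $\mu$ on $\partial K$.

In a chart, let $g$ be a weak limit of the functions $g_i(x)\eqdef\mathbf 1_{E_i}(x,G_i(x))$. For any $\lambda>0$, Young's inequality gives
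\[
d\mu_{K_i}=g_i\,(\det D^2G_i)^{\frac1{d+1}}dx\le\frac\lambda p\,g_i\,dx+\frac{\lambda^{-d}}{d+1}\,\mathrm{MA}(G_i).
\]
Thus $\mu\le\frac\lambda p\,g\,dx+\frac{\lambda^{-d}}{d+1}\mathrm{MA}(G)$. Letting $\lambda\to\infty$ shows that $\mu$ has no singular part. Comparing densities and optimizing over rational $\lambda$ then yields $\mu\le g^{1/p}\mu_K$.

In particular $\mu\le\mu_K$, so $\mu$ vanishes on the two faces of $K$ on which $z_1$ is extremal. Every other boundary point has a chart in which $z_1$ is one of the $x$-coordinates, and there $g(x)=f(x,G(x))$. Therefore $\mu\le f^{1/p}\mu_K$ on all of $\partial K$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Set $a\eqdef\alpha/\alpha_d$, $N\eqdef n/\omega_d$ and $\varsigma\eqdef2(\delta_d/n)^{1/d}$. By the definition of $\delta_d$, the largest number of points with pairwise distances at least $\varsigma$ in a cube of side $\tau$ is
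\begin{equation}\label{eq:packing}
(1+o(1))N\tau^d\qquad\text{as }\tau/\varsigma\to\infty.
\end{equation}
Let $P=P_n$ be a set attaining $c_{d,\alpha}(n)$, placed so that it contains the origin and its smallest distance is $\varsigma$. Its diameter is at most $2a$. We restrict $n$ to a subsequence along which $c_{d,\alpha}(n)/N^q$ tends to its lower limit and the counting measure of $P$, divided by $N$, converges weakly. By \eqref{eq:packing} the limit has a density $f$ with $0\le f\le1$, and $\int f=\omega_d$.

The proof strategy is as follows. A surface of curvature $\kappa$ collects of the order of $f\kappa^{1/(d+1)}N^q$ points per unit area. If $f<1$, then $P$ may be clustered, and moving the curvature onto the clusters improves the factor $f$ to $f^{1/p}$. Clusters may occur at any scale, so we bend the surface in about $\log\log n$ steps, with summable losses. Each step uses only the approximate position of the surface. This leaves enough randomness for a second moment argument at the finest scale.

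Put
\[
\beta_d\eqdef\frac{d^2-1}{2d}\,d^{-\frac2{d+1}}(2\pi e)^{-q}.
\]
Fix orthonormal coordinates $(x,y)\in\R^k\times\R$. Let $Q\subset\R^k$ be an open cube, $A\succeq0$ a matrix, and $G$ a function on $Q$. A \emph{bending} is a function $\varphi$ with compact support in $Q$ such that $\psi_A+\varphi$ is convex. Define
\[
Z(Q,A,G)\eqdef\frac1{\beta_dN^q}\max_{\text{bendings }\varphi}\#\{(x,y)\in P:x\in Q,\ y=G(x)+\varphi(x)\}.
\]

\begin{lemma}\label{lem:key}
Let $Q_0$ be a dyadic cube, let $G$ be smooth near its closure, and let $A\succ0$. Let $\ell$ be uniformly distributed in a ball $W$ centered at $0$ in the space of affine functions on $\R^k$. Then
\[
\liminf_{n\to\infty}\E Z(Q_0,A,G+\ell)\ge(\det A)^{\frac1{d+1}}\,\E\int_{Q_0}f\bigl(x,G(x)+\ell(x)\bigr)^{1/p}dx.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Lemma \ref{lem:key}]
Let $\phi$ be a smooth, even, compactly supported probability density on $\R^d$, and put $f_\phi\eqdef(f^{1/p}*\phi)^p$. Let $K$ be a smooth body of positive curvature, and let $\veps>0$. Choose finitely many disjoint closed pieces of $\partial K$ that miss at most $\veps$ of $\mu_K$ and have the following form. In suitable coordinates, the $i$-th piece is the graph of a convex function $G_i$ over the closure of a dyadic cube $Q_i$, on which $D^2G_i\succ A_i\succ0$ and $\det A_i\ge(1-\veps)\det D^2G_i$ for some matrix $A_i$.

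If $W$ is small, then for any $\ell_i\in W$ the graphs of the functions $G_i+\ell_i$ all lie on a $C^2$-small perturbation of $\partial K$. Adding bendings keeps this surface strictly convex. Hence
\[
c_{d,\alpha}(n)\ge\beta_dN^q\sum_iZ(Q_i,A_i,G_i+\ell_i).
\]
The same holds for every translate $K+z$, with translated coordinates. Apply Lemma~\ref{lem:key} and average the result over $z$ with density $\phi$. As $f_\phi$ is continuous, we may then shrink $W$ to a point and let $\veps\to0$. This gives $\liminf c_{d,\alpha}(n)/N^q\ge\beta_d\int f_\phi^{1/p}d\mu_K$, and so $\liminf c_{d,\alpha}(n)/N^q\ge\beta_d\Omega(f_\phi)$ by Observation~\ref{obs:smooth}.

Now shrink the support of $\phi$ to a point. Proposition~\ref{prop:stable} yields
\[
\liminf_{n\to\infty}c_{d,\alpha}(n)/n^q\ge2\beta_d\,\omega_d^{2/(d+1)}\Lambda_d(a).
\]
By Stirling's formula $\omega_d^{2/(d+1)}=\frac{2\pi e}d\,d^{O(1/d)}$, whereas $2\beta_d=\frac d{2\pi e}\,d^{O(1/d)}$.
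\end{proof}

The proof of Lemma~\ref{lem:key} uses two facts about the unit cube $U\eqdef(0,1)^k$. Both come from optimal transport, and we defer them to Appendices~\ref{app:bend} and~\ref{app:caps}. All side lengths below are powers of two. A \emph{$\rho$-cube} is a dyadic cube of side $\rho$, and $M_\rho$ is the operator that replaces a function by its averages over $\rho$-cubes. The first lemma redistributes curvature.

\begin{lemma}\label{lem:bend}
There is an integer $C_d\ge12d$ such that the following holds for all small $\eta>0$. Suppose $\eta I\preceq A\preceq\eta^{-1}I$, $\rho\le\sigma\le\eta^{C_d}$ and $R'\le\eta^{C_d}\rho$. Let $g\ge0$ be a function on $U$ with $M_\rho g=g$ and $M_\sigma g=1$. Then there is a smooth bending $\varphi$ on $U$, with $|\varphi|,|\nabla\varphi|\le1$, such that each $R'$-cube $Q'$ outside a set of measure $O(\eta)$ has a matrix $A_{Q'}\succeq0$ satisfying
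\[
A+D^2\varphi\succeq A_{Q'},\qquad\det A_{Q'}\ge(1-\eta)^kg\det A,\qquad\|D^2\varphi\|\le\eta^{-3}\qquad\text{on }Q'.
\]
\end{lemma}

The second lemma treats the finest scale. The first and second \emph{factorial moment measures} of a random finite set give the expected numbers of its points and of its ordered pairs of distinct points.

\begin{lemma}\label{lem:caps}
For every $\eta\in(0,1)$, every sufficiently small power of two $\eta'$ has the following property. Suppose $\eta I\preceq A\preceq\eta^{-1}I$, $\eta\le\bar g\le1$ and $\nu\ge1/\eta'$. Let $g\colon U\to[0,1]$ satisfy $\int_U|M_{\eta'}g-\bar g|^2\le\eta'$. Let $X_n\subset U\times\R$ be random finite sets whose first two factorial moment measures converge vaguely to $\lambda$ and $\lambda\otimes\lambda$, where $d\lambda=\nu g(\xi)\,d\xi\,d\zeta$. Let $A_n\to A$, and let $Z_n$ be the largest number of points of $X_n$ on the graph of a convex function that equals $\psi_{A_n}$ outside a compact subset of $U$. Then
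\[
\liminf\E Z_n\ge(1-\eta)\beta_d\,\nu^q\,\bar g^{1/p}(\det A)^{\frac1{d+1}}.
\]
\end{lemma}

\paragraph{Slices and windows.}
Let $\tau$ be a power of two of order $N^{-1/d}\log N$. By \eqref{eq:packing}, after deleting $o(N)$ points we may assume that each half-open $\tau$-cube of $\R^d$ contains at most $N\tau^d$ points of $P$. On each such cube, let $f_n$ be the number of these points divided by $N\tau^d$. Then $0\le f_n\le1$, and $f_n\to f$ weakly. For an affine function $\ell$, write
\[
m_\rho(x,\ell)\eqdef M_\rho\bigl[f_n(\cdot,\ell(\cdot))\bigr](x).
\]
Let $L$ bound the gradients of the functions in $G+W$ on $Q_0$, and let $\cL\eqdef\{\ell:|\nabla\ell|\le L+1\}$, with Lebesgue measure. Unless stated otherwise, norms are taken over $Q_0\times\cL$, where all the $m_\rho$ vanish outside a fixed bounded set. We need a version of the classical slicing estimates (compare \cite{Mattila}).

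\begin{observation}\label{obs:slice}
If $\ell'$ is affine and $|\ell'|\le h$ on the $\rho$-cube containing $x$, then
\[
\int_{\cL}|m_\rho(x,\ell+\ell')-m_\rho(x,\ell)|^2\,d\ell=O(h/\rho).
\]
\end{observation}

\begin{proof}
Let the cube be $x_0+\rho U$, and parametrize $\ell$ by $y=\ell(x_0)$ and $w=\nabla\ell$. Let a hat denote the Fourier transform in $y$. At frequency $t$, the transform of the difference is
\[
\int_U\bigl(e^{it\ell'(x_0+\rho\xi)}-1\bigr)\hat f_n(x_0+\rho\xi,t)\,e^{it\rho\langle w,\xi\rangle}d\xi.
\]
Integrate its squared modulus over $|w|\le L+1$. By Cauchy--Schwarz when $\rho|t|\le1$, and by Plancherel's theorem in $\xi$ otherwise, the result is at most a constant times
\[
\min\{1,(\rho|t|)^{-k}\}\cdot\min\{4,t^2h^2\}\cdot\int_U|\hat f_n(x_0+\rho\xi,t)|^2d\xi.
\]
The product of the two minima is at most $2h/\rho$. Integrate over $t$ to finish.
\end{proof}

Put $c\eqdef\frac1{2d}$. The \emph{window} of an $R$-cube $Q$ with center $x_Q$ is
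\[
W_Q\eqdef\{\ell:|\nabla\ell|\le R^c,\ |\ell(x_Q)|\le R^{1+c}\},
\]
and $\ell_Q$ denotes a uniformly random element of $W_Q$. If $V$ is a convex set of affine functions, $\ell''$ is a random element of $\eta V$, and $F\ge0$, then
\begin{equation}\label{eq:shrink}
\int_VF(\ell')\,d\ell'\ge\int_{(1-\eta)V}\E F(\ell'+\ell'')\,d\ell'.
\end{equation}

Call a function $u(x,\ell)$ with values in $[0,1]$ \emph{$(R,\veps)$-attainable} if the following holds. For every $R$-cube $Q\subseteq Q_0$, every $A\succeq0$, and every smooth $H$ on $Q$ with $\|D^2H\|\le R^{-1/4}$, we have
\begin{equation}\label{eq:attain}
\E Z(Q,A,H+\ell_Q)\ge(\det A)^{\frac1{d+1}}\int_Qu(x,\ell)\,dx-\veps(1+\tr A)|Q|,
\end{equation}
where $\ell$ is the affine function tangent to $H$ at $x_Q$. Note that $(\det A)^{1/(d+1)}\le1+\tr A$. If $A$ has an eigenvalue outside $[\eta,\eta^{-1}]$, then even $(\det A)^{1/(d+1)}\le\eta^{1/(d+1)}(1+\tr A)$. So, when $\veps\ge\eta^{1/(d+1)}$, it is enough to check \eqref{eq:attain} for $\eta I\preceq A\preceq\eta^{-1}I$.

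\paragraph{The finest scale.}
Put $s\eqdef N^{-1/(d+1)}$.

\begin{claim}\label{cl:base}
Let $\eta'\le\eta$ be as in Lemma~\ref{lem:caps}, let $T$ be a constant, and let $n$ be large. Suppose that $s/\eta'\le R\le Ts$, that $\sigma\le\eta'R$, and that $\|m_\sigma-m_R\|_2\le\eta'$. Then there is an $(R,\eta^{1/(d+1)})$-attainable function $u$ with $\|u-m_\sigma^{1/p}\|_p^p=O(\eta)$.
\end{claim}

\begin{proof}
Let $\rho$ be a power of two of order $R^{1+c/2}$. For an $R$-cube $Q$ and $\ell\in\cL$, let $\bar g$ be the value of $m_R(\cdot,\ell)$ on $Q$. Call $(Q,\ell)$ \emph{good} if
\[
\bar g\ge\eta,\qquad\avg_Q|m_{\eta'R}(\cdot,\ell)-\bar g|^2\le\eta',\qquad
\E\avg_Q|m_\rho(\cdot,\ell+\ell_Q)-m_\rho(\cdot,\ell)|^2\le R^{c/4}.
\]
Let $u=m_R^{1/p}$ on good pairs, and $u=0$ elsewhere. By Markov's inequality and Observation~\ref{obs:slice}, the last two conditions fail on a set of measure at most $\eta'+O(R^{c/4})$. Hence $\|u-m_\sigma^{1/p}\|_p^p\le\|u^p-m_\sigma\|_1=O(\eta)$.

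Suppose \eqref{eq:attain} fails for infinitely many $n$, with a good pair $(Q,\ell)$, a function $H$ and a matrix $\eta I\preceq A_n\preceq\eta^{-1}I$, all depending on $n$. Write $Q=x_0+RU$. For $(x,y)\in Q\times\R$, define $\xi$, $v$ and $\zeta$ by
\[
x=x_0+R\xi,\qquad v=\frac{y-\ell(x)}{R^{1+c}},\qquad\zeta=\psi_{A_n}(\xi)+\frac{y-H(x)-\ell_Q(x)}{R^2}.
\]
Let $X_n$ be the random set of pairs $(\xi,\zeta)$ that come from points of $P$. Along a subsequence, $A_n$ and $\bar g$ converge, $NR^{d+1}\to\nu\ge1/\eta'$, and $f_n(x,\ell(x))$ converges weakly to a function $g(\xi)$. We show that $X_n$ satisfies the moment conditions of Lemma~\ref{lem:caps}. Since $(NR^{d+1})^q=N^q|Q|$, that lemma then contradicts the failure of \eqref{eq:attain}.

Let $\pi_\xi$ be the density of $\ell_Q(x)/R^{1+c}$, and let $\pi_{\xi,\xi'}$ be the joint density of two such values. These do not depend on $n$. They are continuous almost everywhere in all variables, have bounded support, and are $O(1)$ and $O(1/|\xi-\xi'|)$ respectively.

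Let $\lambda_n$ be the counting measure of $P$ in the coordinates $(\xi,v)$, divided by $NR^{d+c}$. As $\frac{1+c}{d+1}<\frac1d$, the ratio $\tau/R^{1+c}$ decays like a power of $N$. So along a further subsequence, $\lambda_n$ and $f_n$ have the same weak limit in these coordinates. By the third condition of goodness, $f_n(x,\ell(x)+\ell_Q(x))$ tends weakly to $g(\xi)$ in probability. Therefore that common limit has density $g(\xi)$ wherever $\pi_\xi(v)>0$.

For bounded $\zeta$ we have $\ell_Q(x)/R^{1+c}=v+o(1)$, because $H-\ell=O(R^{7/4})$ on $Q$. Thus the random number $\zeta$ attached to a given point of $P$ has density $R^{1-c}\pi_\xi(v+o(1))$. For a continuous compactly supported $F$ we obtain
\[
\E\sum_{X_n}F=NR^{d+1}\iint F(\xi,\zeta)\,\pi_\xi(v+o(1))\,d\zeta\,d\lambda_n(\xi,v)\longrightarrow\nu\iint F(\xi,\zeta)\,g(\xi)\,d\xi\,d\zeta.
\]
The same computation with $\pi_{\xi,\xi'}$ and $\lambda_n\otimes\lambda_n$ gives the second moment on $|\xi-\xi'|>\veps$, for any fixed $\veps>0$.

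It remains to bound the expected number of pairs with $|\xi-\xi'|\le\veps$ and with $\zeta,\zeta'$ bounded. There are $O(NR^{d+c})$ candidates for the first point. If $r=|x-x'|$, then $y-\ell(x)$ and $y'-\ell(x')$ differ by $O(rR^c+R^2)$. Since $R^2=o(\varsigma)$, separation forces $r$ to be at least a constant times $\varsigma$. It also leaves $O(Nr^k(rR^c+\varsigma))$ candidates for the second point in each dyadic range of $r$. A candidate pair occurs with probability $O(R^{3-2c}/r)$. Summing over dyadic $r\le\veps R$ gives
\[
O\bigl(\veps^k+\varsigma R^{-1-c}\log N\bigr)=O(\veps)+o(1),
\]
with constants depending on $\nu$ but not on $\veps$.
\end{proof}

\paragraph{Passing to a coarser scale.}
Given $R\ge\rho$, define an operator $S$ on functions of $(x,\ell)$ by
\[
Su(\cdot,\ell)\eqdef M_\rho\bigl[\E u(\cdot,\ell+\ell_Q)\bigr]\qquad\text{on each $R$-cube }Q.
\]

\begin{claim}\label{cl:step}
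Let $\eta$ be small, and suppose $R\le\eta^{C_d}$, $\rho\le\sigma\le\eta^{C_d}R$ and $R'\le\eta^{C_d}\rho$. If $u'$ is $(R',\veps)$-attainable, then $u\eqdef\bigl(M_\sigma[(Su')^p]\bigr)^{1/p}$ is $\bigl(R,\veps+O(\eta^{1/(d+1)})\bigr)$-attainable.
\end{claim}

\begin{proof}
Take $Q,A,H,\ell$ as in \eqref{eq:attain}, with $\eta I\preceq A\preceq\eta^{-1}I$. On $Q$, put $v\eqdef Su'(\cdot,\ell)$ and $g\eqdef(v/u(\cdot,\ell))^p$, with $g=1$ where $u$ vanishes. Then $M_\rho g=g$ and $M_\sigma g=1$. Lemma~\ref{lem:bend}, rescaled to $Q$, gives a bending $\varphi$ with $|\varphi|\le R^2$ and $|\nabla\varphi|\le R$, and matrices $A_{Q'}$. Sums below run over the non-exceptional $R'$-cubes $Q'$. Bendings for the pairs $(Q',A_{Q'})$ can all be added to $\varphi$, so
\[
Z(Q,A,H+\ell_Q)\ge\sum_{Q'}Z(Q',A_{Q'},H+\varphi+\ell_Q).
\]

On $Q'$ we have $\|D^2(H+\varphi)\|\le R^{-1/4}+\eta^{-3}\le R'^{-1/4}$. Let $\ell+\ell^*$ be tangent to $H+\varphi$ at $x_{Q'}$. Then $\ell^*\in O(R^{3/4-c})W_Q$ and $W_{Q'}\subseteq O((R'/R)^c)W_Q$, so that $\ell_{Q'}-\ell^*\in\eta W_Q$. Use \eqref{eq:shrink} with $\ell''=\ell_{Q'}-\ell^*$, and apply the hypothesis to $H+\varphi+\ell'-\ell^*$, whose tangent at $x_{Q'}$ is $\ell+\ell'$. This gives
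\[
\E Z(Q',A_{Q'},H+\varphi+\ell_Q)\ge(\det A_{Q'})^{\frac1{d+1}}\int_{Q'}\E u'(x,\ell+\ell_Q)\,dx-(\veps+d\eta)(1+\tr A_{Q'})|Q'|.
\]
Since $\int_Q\tr D^2\varphi=0$, the error terms add up to at most $(\veps+d\eta)(1+\tr A)|Q|$. By H\"older's inequality, the integral of $g^{1/(d+1)}$ over the exceptional cubes is $O(\eta^{1/p})|Q|$. So the main terms add up to at least
\[
(\det A)^{\frac1{d+1}}\Bigl(\int_Qg^{\frac1{d+1}}v\,dx-O(\eta^{1/p})|Q|\Bigr).
\]
Finally $g^{1/(d+1)}v=g\,u(\cdot,\ell)$, and its integral over $Q$ is $\int_Qu(x,\ell)\,dx$ because $M_\sigma g=1$.
\end{proof}

\paragraph{Finishing the proof.}
Consecutive applications of Claim~\ref{cl:step} ignore a short range of scales. We place these ranges where the slices hardly change.

\begin{proof}[Proof of Lemma \ref{lem:key}]
For powers of two $\eta$ and $R$, call $R$ \emph{$\eta$-calm} if $\|m_{\eta^{-C_d}R}-m_{\eta^{C_d}R}\|_2\le\eta$. The functions $m_\rho$ form a martingale of bounded $L^2$ norm. By orthogonality, an $\eta$-calm number occurs among any $O(\eta^{-2}\log\frac1\eta)$ consecutive small powers of two.

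Fix a small $\eta>0$, let $\eta_0$ be the number $\eta'$ of Claim~\ref{cl:base}, and then fix a large integer $i_*$. Choose an $\eta_0$-calm $R_0=2^{-i_0}$ in $[s/\eta_0,Ts]$, where $T$ does not depend on $n$. As long as $i_j>i_*$, let $\eta_{j+1}$ be a power of two of order $i_j^{-1/3}$, and choose an $\eta_{j+1}$-calm $R_{j+1}=2^{-i_{j+1}}$ with
\[
(1-c/4)\,i_j\le i_{j+1}\le(1-c/8)\,i_j.
\]
This is possible since $i_j^{2/3}\log i_j=o(i_j)$. The process stops at an index $J$ with $i_*/2\le i_J\le i_*$. Put $\sigma_j\eqdef\eta_j^{C_d}R_j$ and $\rho_j\eqdef\eta_j^{-C_d}R_j$. For large $i_*$ we have $R_{j+1}^{1+c/2}\le\rho_j\le\sigma_{j+1}$.

Let $u_0$ be given by Claim~\ref{cl:base} with $(R,\sigma)=(R_0,\sigma_0)$. Obtain $u_{j+1}$ from $u_j$ by Claim~\ref{cl:step}, with $(R,\sigma,\rho,R')=(R_{j+1},\sigma_{j+1},\rho_j,R_j)$ and with $\max\{\eta_j,\eta_{j+1}\}$ in place of $\eta$. As the $i_j$ decrease geometrically, $u_J$ is attainable at scale $R_J$ with error $O\bigl(\eta^{1/(d+1)}+i_*^{-1/(3d+3)}\bigr)$.

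Put $L_0=L+1$ and $L_{j+1}=L_j-R_{j+1}^c$, so that $L_J\ge L$. Let $\Delta_j$ be the $L^p$ norm of $u_j-m_{\sigma_j}^{1/p}$ over $Q_0\times\{|\nabla\ell|\le L_j\}$. The operator $S$ of the $j$-th step is a contraction from this $L^p$ space to the next one. Minkowski's inequality on each $\sigma_{j+1}$-cube bounds $\Delta_{j+1}$ by the norm of
\[
Su_j-m_{\rho_j}^{1/p}=S\bigl(u_j-m_{\sigma_j}^{1/p}\bigr)+S\bigl(m_{\sigma_j}^{1/p}-m_{\rho_j}^{1/p}\bigr)+\bigl(Sm_{\rho_j}^{1/p}-m_{\rho_j}^{1/p}\bigr).
\]
We use $|x^{1/p}-y^{1/p}|^p\le|x-y|$ together with calmness for the second term, and together with Observation~\ref{obs:slice} for the third. It follows that
\[
\Delta_{j+1}\le\Delta_j+O\bigl(\eta_j^{1/p}\bigr)+O\bigl(R_{j+1}^{c/(4p)}\bigr),\qquad\text{and so}\qquad\Delta_J=O\bigl(\eta^{1/p}+i_*^{-1/(3p)}\bigr).
\]

For fixed $\sigma$, the functions $m_\sigma$ converge weakly to $M_\sigma[f(\cdot,\ell(\cdot))]$ as $n\to\infty$. By Observation~\ref{obs:slice} and the Kolmogorov--Riesz theorem, they converge in $L^2$. The limits tend to $f(x,\ell(x))$ in $L^2$ as $\sigma\to0$. For fixed $i_*$ there are only finitely many possible values of $\sigma_J$, all below $2^{-i_*/2}$. Hence, given $\veps>0$, we can choose $\eta$ and $i_*$ so that for large $n$ the function $u_J$ is $(R_J,\veps)$-attainable and lies within $\veps$ of $f(x,\ell(x))^{1/p}$ in $L^p(Q_0\times\{|\nabla\ell|\le L\})$.

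By enlarging $i_*$ we also ensure that on each $R_J$-cube $Q\subseteq Q_0$ we have $\|D^2G\|\le R_J^{-1/4}$ and $W_Q\subseteq\veps W$, and that $G$ is within $\veps$ of its tangent $G_Q$ at $x_Q$. Summing over these cubes and using \eqref{eq:shrink} and \eqref{eq:attain}, we get
\[
\E Z(Q_0,A,G+\ell)\ge(\det A)^{\frac1{d+1}}\sum_Q\E\int_Qf\bigl(x,G_Q(x)+\ell(x)\bigr)^{1/p}dx-O(\veps).
\]
The laws of $G_Q(x)+\ell(x)$ and $G(x)+\ell(x)$ differ by $O(\veps)$ in total variation. Let $\veps\to0$.
\end{proof}

\section{Illumination bodies}\label{sec:illum}

\paragraph{Definitions.}
For a convex body $K$ and $t>0$, the \emph{illumination body} of Werner \cite{Werner} is
\[
K^t\eqdef\{z\in\R^d:|\conv(K\cup\{z\})|\le|K|+t\}.
\]
It is convex, because $|\conv(K\cup\{z\})|$ is a convex function of $z$. Write
\[
I(K,t)\eqdef K^t\setminus K,\qquad\gamma_d\eqdef\frac12\Bigl(\frac{d(d+1)}{\omega_k}\Bigr)^{\frac2{d+1}}.
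\]

\paragraph{Properties.}
Werner proved that $t^{-2/(d+1)}|I(K,t)|\to\gamma_d\as(K)$ as $t\to0$. We need an upper bound in which the body varies with $t$.

\begin{lemma}\label{lem:illum}
Suppose convex bodies $K_i$ tend to a convex body $K$, and $t_i\to0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\limsup t_i^{-2/(d+1)}|I(K_i,t_i)|\le\gamma_d\as(K)$.
\item If $h_i/t_i^{2/(d+1)}\to\infty$, then the part of $I(K_i,t_i)$ at distance more than $h_i$ from $K_i$ has volume $o\bigl(t_i^{2/(d+1)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_i^{t_i}\to K$, finitely many charts cover $I(K_i,t_i)$ for large $i$. In a chart, let $z=(x,G_i(x)-\tau_i(x))$ be the lowest point of $K_i^{t_i}$ over $x$. Fix a matrix $T\succ0$. Let $\mathcal E$ be the image of the unit ball of $\R^k$ under $t_i^{1/(d+1)}T$, and let $\|\cdot\|$ be the norm with unit ball $\mathcal E$. The body $\conv(K_i\cup\{z\})$ contains the cone from $z$ to the graph of $G_i$ over $x+\partial\mathcal E$. Hence
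\[
t_i\ge\int_{\mathcal E}\Bigl(G_i(x+v)-(1-\|v\|)\bigl(G_i(x)-\tau_i(x)\bigr)-\|v\|\,G_i(x+v/\|v\|)\Bigr)dv.
\]
The mean of $1-\|v\|$ on $\mathcal E$ is $1/d$, so
\begin{equation}\label{eq:fiber}
\tau_i(x)\le\frac{d\,t_i^{2/(d+1)}}{\omega_k\det T}+\mathcal D_iG_i(x),
\end{equation}
where
\[
\mathcal D_iF(x)\eqdef d\avg_{v\in\mathcal E}\bigl[(1-\|v\|)F(x)+\|v\|\,F(x+v/\|v\|)-F(x+v)\bigr].
\]
The operator $\mathcal D_i$ is convolution with a symmetric signed measure. For smooth $F$, Taylor's formula gives $t_i^{-2/(d+1)}\mathcal D_iF\to\tr(T^2D^2F)/(2d+2)$. By duality, the nonnegative functions $t_i^{-2/(d+1)}\mathcal D_iG_i$ converge weakly to the measure $\tr(T^2\nabla^2G)/(2d+2)$, where $\nabla^2G$ is the distributional Hessian. Taking $T=\veps I$ in \eqref{eq:fiber} and letting $\veps\to0$ proves (ii).

Moreover, every weak limit $\mu$ of the measures $t_i^{-2/(d+1)}\tau_i\,dx$ satisfies
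\[
\mu\le\frac d{\omega_k\det T}\,dx+\frac{\tr(T^2\nabla^2G)}{2d+2}.
\]
Letting $T\to0$ shows that $\mu$ has no singular part. Compare densities and take the infimum over rational $T$. The result is $\mu\le\gamma_d(\det D^2G)^{1/(d+1)}dx$. So every weak limit of the normalized volume measures on $I(K_i,t_i)$ is at most $\gamma_d\mu_K$, which proves (i).
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $E$ be compact, and let $K_i$ be full-dimensional polytopes with vertices in $E$. Suppose $N_i\to\infty$, $t_i\ge1/N_i$ and $t_i/|K_i|\to0$. Let $Y_i$ be a union of $O(N_i^q)$ cubes of equal side $\Theta(N_i^{-1/d})$. Then
\[
|I(K_i,t_i)|\le\bigl(\gamma_d\as^*(E)+o(1)\bigr)t_i^{2/(d+1)}\qquad\text{and}\qquad|I(K_i,t_i)\cap Y_i|=o\bigl(t_i^{2/(d+1)}\bigr).
\]
\end{proposition}

\begin{proof}
We may pass to subsequences. Suppose $|K_i|\to0$. By John's theorem, suitable affine images of the $K_i$ converge to a convex body. Lemma~\ref{lem:illum} then gives $|I(K_i,t_i)|=O\bigl(|K_i|^qt_i^{2/(d+1)}\bigr)$, and both assertions follow.

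Otherwise $K_i$ tends to a convex body whose extreme points lie in $E$, and Lemma~\ref{lem:illum}(i) gives the first assertion. As $|Y_i|=O(N_i^{-2/(d+1)})$, the second is trivial if $N_it_i\to\infty$. If $N_it_i$ is bounded, choose $h_i$ with $t_i^{2/(d+1)}\ll h_i\ll N_i^{-1/d}$. By convexity, the points outside $K_i$ but within distance $h_i$ of it fill an $o(1)$ fraction of each cube of $Y_i$. Lemma~\ref{lem:illum}(ii) handles the remaining points.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $a$, $N$ and $\varsigma$ be as in Section~\ref{sec:lower}. Fix $\Omega'\eqdef(1+\frac1d)\cdot2\gamma_d\omega_d\Lambda_d(a)$, which is positive by Theorem~\ref{thm:value}. Proposition~\ref{prop:slabs} gives a compact set $E$ of diameter at most $2a$, with interior of volume greater than $\omega_d$, such that $\gamma_d\as^*(E)<\Omega'$.

The argument has three parts. We fill $E$ with a random packing of almost maximal density. We then assign to each convex independent subset a small fingerprint, which confines the rest of the subset to a thin shell. Lastly we count the fingerprints.

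\paragraph{Constructing the point set.}
Fix a small $\veps>0$ and then a large $L$. By \eqref{eq:packing}, the cubical torus of side $LN^{-1/d}$ contains a configuration of between $(1-\veps)L^d$ and $L^d$ points whose pairwise distances exceed $\varsigma$. We take the same configuration for all $n$, up to scaling. So for some constant $\veps'>0$, its distances remain above $\varsigma$ when each point moves by at most $\veps'N^{-1/d}$.

Arrange cubes of side $LN^{-1/d}$ in a grid, with gaps of width $\varsigma$ between them. Call those inside $E$ \emph{blocks}. Independently for each block, translate the configuration by a uniformly random element of the torus, move each point independently and uniformly within distance $\veps'N^{-1/d}$, and identify the torus with the block.

Let $P$ be the resulting set. It has at least $n$ points, its distances lie in $[\varsigma,2a]$, and it is almost surely in general position. As $2a/\varsigma=\alpha\sqrt[d]n$, any $n$ of its points have the required spread. Each point is uniform in its block, and the small moves are independent. Thus there is a constant $\Gamma$ such that the expected number of ordered tuples of distinct points of $P$ has density at most
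\begin{equation}\label{eq:corr}
\prod_iN\bigl(1+\Gamma\cdot\mathbf 1[\text{$z_i$ shares a block with one of $z_1,\dots,z_{i-1}$}]\bigr)
\end{equation}
at $(z_1,z_2,\dots)$.

Put $D\eqdef d^{20}$, $t_j\eqdef2^jD/N$, $V_j\eqdef\Omega'Nt_j^{2/(d+1)}$ and $m\eqdef\lceil(1+3/d)V_0\rceil$. Since
\[
2\gamma_d\,\omega_d^{2/(d+1)}=\bigl(d(d+1)\omega_d/\omega_k\bigr)^{2/(d+1)}=d^{O(1/d)},
\]
we have $m=d^{O(1/d)}\Lambda_d(a)n^q$. It suffices to show that, with probability $1-o(1)$, the set $P$ has no convex independent subset of size $m$.

By Proposition~\ref{prop:uniform}, the following holds for large $n$. If $K$ is a polytope with vertices in $E$ and $t_j\le d^dN^{-1/5}|K|$, and $Y$ is a union of at most $m$ blocks, then
\begin{equation}\label{eq:append}
N|I(K,t_j)|+\Gamma N|I(K,t_j)\cap Y|\le V_j.
\end{equation}
Hence, when we integrate \eqref{eq:corr} one point at a time, a point confined to $I(K,t_j)$ contributes a factor of at most $V_j$, provided that $K$ is determined by the earlier points.

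\paragraph{Assigning fingerprints.}
Let $X\subseteq P$ be convex independent of size $m$. Put $v\eqdef|\conv X|$, and let $T$ be a simplex of maximal volume with vertices in $X$. Then $X$ lies in the image of $T$ under the homothety of ratio $-d$ about its centroid. So $d^{-d}v\le|T|\le v$. By \eqref{eq:corr}, the expected number of sets $X$ with $v\le N^{-3/4}$ is at most
\[
O(N)^{d+1}\cdot O(N^{1/4})^{m-d-1}/(m-d-1)!.
\]
This tends to zero, as $m$ has order $N^q\ge N^{1/3}$. We therefore assume $v>N^{-3/4}$, and define $J\ge0$ by $t_J\le vN^{-1/5}<t_{J+1}$.

Start with $K=T$ and run stages $j=J,J-1,\dots,0$. In stage $j$, as long as some $z\in X$ lies outside $K^{t_j}$, replace $K$ by $\conv(K\cup\{z\})$. Let $S_j$ be the set of points added in stage $j$, and let $K_j$ be the polytope at its end. Then $\conv X\subseteq K_j^{t_j}$. By convex independence, all points of $X$ not yet used lie in $I(K_j,t_j)$. Each point of $S_j$ increases the volume by more than $t_j$. Together with \eqref{eq:append}, this gives
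\begin{equation}\label{eq:finger}
\begin{gathered}
t_J\le d^dN^{-1/5}|T|,\qquad\#S_J\le2N^{1/5},\\
S_j\subseteq I(K_{j+1},t_{j+1})\quad\text{and}\quad\#S_j\le s_j\eqdef\frac{V_{j+1}}{2^jD}\qquad(0\le j<J).
\end{gathered}
\end{equation}
Call any sequence $(T,S_J,\dots,S_0)$ formed from distinct points of $P$ and satisfying \eqref{eq:finger} a \emph{fingerprint}. Since $s_j\le2^{1-j/3}V_0/D$, a fingerprint has at most $10V_0/D$ points when $n$ is large.

\paragraph{Finishing the proof.}
The choice of $J$, $T$ and $S_J$ contributes $\exp(O(N^{1/5}\log N))=e^{o(V_0)}$ to the expected number of fingerprints. By \eqref{eq:append}, the choice of $S_j$ contributes at most $\sum_{i\le s_j}V_{j+1}^i/i!\le(e2^jD)^{s_j}$. The product of all these factors is at most
\[
\exp\bigl((10\log D+40)V_0/D\bigr)\le\exp(V_0/d^{10}).
\]

Let $r\eqdef\lfloor V_0/d\rfloor$. Count the pairs consisting of a fingerprint and an ordered $r$-tuple of further points of $P$ in $I(K_0,t_0)$. Their expected number is at most $\exp(V_0/d^{10})V_0^r$. On the other hand, a set $X$ as above yields at least
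\[
(m-10V_0/D-r)^r\ge\bigl((1+1/d)V_0\bigr)^r
\]
such pairs. By Markov's inequality, such an $X$ exists with probability at most $\exp(V_0/d^{10})(1+1/d)^{-r}$, which tends to zero. This proves Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem \ref{thm:value}}\label{sec:value}

\paragraph{The lower bound.}
Let $f$ be $a$-admissible, and let $w(K)$ be the mean of $h_K$ over $S^{d-1}$. Urysohn's inequality states that $|K|\le\omega_dw(K)^d$. For $K_0\eqdef\conv(\supp f)$ we thus have $b<1<w(K_0)\le a$. Among the compact convex sets $K\subseteq K_0$ with $w(K)\ge b$, choose one that maximizes
\[
\Psi(K)\eqdef\int_Kf-d\omega_db^k\,w(K).
\]
By the definition of $b$, we have $\Psi(K_0)>\omega_d-d\omega_db^ka=(1-d)\omega_db^d$. If $w(K)=b$ or $|K|=0$, then $\Psi(K)\le(1-d)\omega_db^d$. So the maximizer $K$ is a convex body with $w(K)>b$.

For a continuous $\chi\ge0$ on $S^{d-1}$ and small $t>0$, let
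\[
K_t\eqdef\{z:\langle z,u\rangle\le h_K(u)-t\chi(u)\text{ for all }u\in S^{d-1}\}.
\]
From $\Psi(K_t)\le\Psi(K)$ and $h_{K_t}\le h_K-t\chi$ we get $\int_{K\setminus K_t}f\ge tb^k\int\chi\,du$. Aleksandrov's variational lemma \cite[Section 7.5]{Schneider} states that $|K\setminus K_t|=t\int\chi\,dS_K+o(t)$. If $h_K$ is differentiable at $u$ and $\chi$ is supported close to $u$, then $K\setminus K_t$ lies close to $\nabla h_K(u)$. Differentiation of measures therefore gives $f(\nabla h_K(u))F_K(u)\ge b^k$ for almost every $u$. By \ref{A3}, $\Omega(f)\ge d\omega_db^{k/p}=d\omega_db^{dq}$, as required.

\paragraph{The upper bound.}
Define $\Upsilon(u)\eqdef u^{-1}e^{(1-u^{-2})/2}$. This function increases on $(0,1]$, decreases on $[1,\infty)$, and has $\Upsilon(1)=1$.

\begin{lemma}\label{lem:sphere}
For every $r>0$ there is a continuous, radially decreasing function $f_r$ on $\R^d$ with $f_r(z)\ge|z|^{-k}\Upsilon(|z|/r)$ and $\Omega(f_r)\le d^{O(1/d)}d\omega_d$.
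\end{lemma}

\begin{proof}
Let $K$ be a smooth convex body. Let $\tilde K\subset S^d$ be its image under $z\mapsto(z,1)/\sqrt{1+|z|^2}$, and let $\tau$ be the geometric mean of the principal curvatures of $\partial\tilde K$. The integral of $\tau^q$ is the \emph{floating area} of Besau and Werner, and by \cite{BW1,BW2},
\[
\int_{\partial\tilde K}\tau^q\,dS=\int(1+|z|^2)^{-k/2}\,d\mu_K.
\]
Let $\sigma_j$ be the $j$-th elementary symmetric function of the principal curvatures. The spherical intrinsic volumes $v_{k-j}=\int\sigma_j\,dS/(|S^j|\,|S^{k-j}|)$ of $\tilde K$ satisfy $v_k+v_{k-2}+\dots\le\frac12$, by the Gauss--Bonnet theorem \cite[Section 6.5]{SW}. Maclaurin's inequality gives $\sigma_{2j}\ge\binom k{2j}\tau^{2j}$. The duplication formula for the gamma function gives
\[
\frac{2|S^k|}{|S^{2j}|\,|S^{k-2j}|}\binom k{2j}=\binom{k/2}j\ge\binom{\lfloor k/2\rfloor}j\qquad(0\le j\le k/2).
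\]
Hence $\int(1+\tau^2)^{\lfloor k/2\rfloor}dS\le|S^k|=d\omega_d$. For $d\ge3$, the maximum of $\tau^q(1+\tau^2)^{-\lfloor k/2\rfloor}$ is attained at $\tau^2=q/(2\lfloor k/2\rfloor-q)$, and it equals $d^{O(1/d)}(ed)^{-1/2}$. So
\[
\int(1+|z|^2)^{-k/2}\,d\mu_K\le d^{O(1/d)}(ed)^{-1/2}d\omega_d.
\]
For $d=2$ this follows from H\"older's inequality, as the length and the total curvature of $\partial\tilde K$ are at most $2\pi$.

Apply the last bound to $(\sqrt d/r)K$. With $w(z)\eqdef\sqrt e\,r^q(|z|^2+r^2/d)^{-k/2}$, it becomes $\int w\,d\mu_K\le d^{O(1/d)}d\omega_d$. For $u=|z|/r$, the inequalities $x\le1+x\le e^x$ give
\[
|z|^kw(z)^p=e^{p/2}u^{-k/d}\Bigl(1+\frac1{du^2}\Bigr)^{-\frac{d^2-1}{2d}}\ge\Upsilon(u)\bigl(u^2e^{1/(du^2)}\bigr)^{\frac1{2d}}\ge d^{-\frac1{2d}}\Upsilon(u).
\]
By Observation~\ref{obs:smooth}, we may take $f_r\eqdef d^{1/(2d)}w^p$.
\end{proof}

We use two densities supported in $aB$. Each takes values in $[0,1]$, is piecewise continuous and has integral greater than $\omega_d$, so each has an $a$-admissible minorant.

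For the first, let $b'$ be slightly larger than $b$, and take $\min\{1,(b'/|z|)^k\}$ on $aB$. Its integral is $\omega_d(b'^d+db'^k(a-b'))>\omega_d$, and it is at most $b'^kf_{b'}/\Upsilon(a/b')$. We have $\Upsilon(a/b)\ge b\Upsilon(a)$ and $b^k\ge1/(da)$. Letting $b'\to b$, we obtain
\[
\Lambda_d(a)\le d^{O(1/d)}\,a^{1/k}\,\Upsilon(a)^{-1}\cdot\frac d2\,b^{dq}.
\]
This proves the theorem if $\theta(a)=1/\Upsilon(a)$, because then $a\le3$. It also proves the theorem for $(d,a)$ in any fixed bounded range.

In the remaining case $\theta(a)=\frac32$, which forces $a\ge2$, and we may assume that $d$ is large or $a\ge d+9$. The mean of $\Upsilon$ over $[0,2]$ is
\[
\frac{\sqrt e}4\int_{1/8}^\infty\frac{e^{-t}}t\,dt=0.669\ldots>\frac23.
\]
On $(0,2]$ the function $\Upsilon-\frac23$ changes sign only once, from negative to positive. So the mean of $\Upsilon$ over every interval $[u,2]$ exceeds $\frac23$. Define $b'$ by $b'^k=\frac32(1+\frac{10}d)b^k$, and take the density $(b'/|z|)^k\Upsilon(2|z|/a)$ on $b'\le|z|\le a$. Since $db^k(a-b+b/d)=1$, its integral exceeds
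\[
\frac23\,d\omega_db'^k(a-b')=\omega_d\,\frac{(1+10/d)(a-b')}{a-b+b/d}\ge\omega_d.
\]
For the last step, use $b'\le b+1/d$ and $a-b\ge1$ if $d$ is large, and $b'\le9$ if $a\ge d+9$. The density is at most $b'^kf_{a/2}$. Therefore $\Lambda_d(a)\le d^{O(1/d)}\cdot\frac32\cdot\frac d2b^{dq}$, and Theorem~\ref{thm:value} is proved.\qed

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:bend}}\label{app:bend}

By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex function $\Phi$ whose gradient is the optimal map, for the quadratic cost, from $g\,dx$ to the uniform probability measure on $AU$. It satisfies $\det D^2\Phi\ge g\det A$ almost everywhere on $U$. We may take $\Phi$ to be $O(1/\eta)$-Lipschitz on all of $\R^k$. Put $w\eqdef\Phi-\psi_A$, normalized to vanish at the center of $U$.

\paragraph{The function $w$ is small.}
The map $A^{-1}\nabla\Phi$ sends $g\,dx$ to Lebesgue measure on $U$, and it is optimal for the cost $\psi_A(x'-x)$. Since $M_\sigma g=1$, one competing plan moves mass only inside $\sigma$-cubes. Thus $\int|\nabla w|^2g\le k\sigma^2/\eta^2$. Let $r$ be a power of two of order $\eta^{10}$. Every $r$-cube has $g$-mass $r^k$. So, if $C_d$ is large enough, it contains a point $x'$ with $|\nabla w(x')|\le r$.

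Let $x\in U$ be at distance at least $\eta/2$ from $\partial U$, with $\nabla w(x)\ne0$. Choose a point $x'$ as above so that $0<|x'-x|=O(r)$ and $x'-x$ makes an angle of at most $\pi/3$ with $\nabla w(x)$. The monotonicity of $\nabla\Phi$ gives
\[
\langle\nabla w(x),x'-x\rangle\le\langle\nabla w(x')+A(x'-x),x'-x\rangle.
\]
Hence $|\nabla w(x)|=O(r/\eta)=O(\eta^9)$. Consequently $w=O(\eta^9)$ in the same region.

\paragraph{Smoothing and cutting off.}
Let $\tilde w$ be the mollification of $w$ at radius $\eta\rho$. Then $H\eqdef A+D^2\tilde w\succeq0$ is the mollified Hessian of $\Phi$. Let $0\le\chi\le1$ be a smooth function with $\|\chi\|_{C^2}=O(\eta^{-2})$ that vanishes within distance $\eta$ of $\partial U$ and equals $1$ at distance more than $2\eta$. Put $\varphi\eqdef(1-\eta)\chi\tilde w$. Then $|\varphi|,|\nabla\varphi|\le1$, and
\[
A+D^2\varphi=\bigl(1-(1-\eta)\chi\bigr)A+(1-\eta)\chi H+O(\eta^7)\succeq0,
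\]
since the first term is at least $\eta^2I$.

The distributional Laplacian of $\Phi$ has mass $O(1/\eta)$ near $U$. Summing over all $R'$-cubes, we therefore have
\[
\sum|Q'|\sup_{Q'}\|H\|=O(1/\eta),\qquad
\sum|Q'|\sup_{Q'}\|H-H(x_{Q'})\|=O\Bigl(\frac{R'}{\eta^2\rho}\Bigr)=O(\eta^3).
\]
So outside a set of measure $O(\eta)$, each cube $Q'$ has $\chi=1$, $\|H\|\le\eta^{-2}$ and $\|H-H(x_{Q'})\|\le\eta^2$ throughout, and lies at distance more than $\eta\rho$ from the boundary of its $\rho$-cube. On such a cube, $\|D^2\varphi\|\le\eta^{-3}$ and
\[
A+D^2\varphi=\eta A+(1-\eta)H\succeq A_{Q'}\eqdef(1-\eta)H(x_{Q'}).
\]
Finally, the concavity of $\det^{1/k}$ gives $\det H(x_{Q'})\ge g\det A$.\qed

\section{Proof of Lemma \ref{lem:caps}}\label{app:caps}

\paragraph{Entropic transport.}
Let $\mu,\mu'$ be compactly supported probability measures on $\R^k$ with bounded densities, and write $\mathrm h(\mu)\eqdef-\int\log\frac{d\mu}{dx}\,d\mu$. For $\veps\ge0$, let
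\[
S_\veps\eqdef\max_\pi\Bigl(\int\langle\xi,w\rangle\,d\pi(\xi,w)-\veps\,\mathrm{KL}(\pi\,\|\,\mu\otimes\mu')\Bigr),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$, and $\mathrm{KL}$ is relative entropy. We use two known facts for $\veps>0$. First (see \cite{DG}), there are functions $\Phi,\Psi$ with $\int\Phi\,d\mu+\int\Psi\,d\mu'=S_\veps$ and
\begin{equation}\label{eq:sink}
\Psi(w)=\veps\log\int e^{(\langle\xi,w\rangle-\Phi(\xi))/\veps}d\mu(\xi),\qquad
\Phi(\xi)=\veps\log\int e^{(\langle\xi,w\rangle-\Psi(w))/\veps}d\mu'(w).
\end{equation}
Second,
\begin{equation}\label{eq:entropic}
S_0-S_\veps\ge\frac\veps2\bigl(\mathrm h(\mu)+\mathrm h(\mu')-k\log(2\pi\veps)\bigr).
\end{equation}
This is the dynamical formula for the entropic cost \cite{GLR,GT} with its nonnegative Fisher information term dropped. See \cite[Section 2]{CRLVP}, where $T_\veps-T_0$ is our $2(S_0-S_\veps)$.

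\paragraph{A thick layer with small caps.}
Fix a closed cube $D\subset U$ with $|D|\ge1-\eta/2$. In this paragraph $o(1)$ refers to $\eta'\to0$ with $\eta$ fixed. We may assume that $A$ and $\bar g$ converge, and we note that $g-\bar g\to0$ weakly. Put
\[
m\eqdef\int_Dg,\qquad t\eqdef\frac1{d\nu},\qquad\veps\eqdef(2\pi e)^{-q}\bigl(t^2|AD|/m\bigr)^{\frac1{d+1}}.
\]
Then $m=(1+o(1))\bar g|D|$ and $\veps=o(1)$. Let $\mu$ have density $g/m$ on $D$, and let $\mu'$ be uniform on $AD$. Take $\Phi,\Psi$ as in \eqref{eq:sink}, and define
\[
\Theta(\xi)\eqdef\max_{w\in AD}\bigl(\langle\xi,w\rangle-\Psi(w)\bigr)+\veps\log\frac{et}{\veps m}.
\]
As $\Psi$ is strictly convex, $\Theta$ is continuously differentiable. Its tangent $\ell_\xi$ at $\xi$ has the form $\langle\cdot,w\rangle-\Psi(w)+\veps\log\frac{et}{\veps m}$. From $y_+\le\veps e^{y/\veps-1}$ and \eqref{eq:sink} we get
\begin{equation}\label{eq:cap}
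\int_D(\ell_\xi-\Phi)_+\,g\le t\qquad\text{for all }\xi.
\end{equation}
Now integrate the definition of $\Theta$ against a coupling that attains $S_0$. Since $g\le1$, we have $\mathrm h(\mu)\ge\log m$, while $\mathrm h(\mu')=\log|AD|$. So \eqref{eq:entropic} yields
\begin{equation}\label{eq:layer}
\int(\Theta-\Phi)\,d\mu\ge S_0-S_\veps+\veps\log\frac{et}{\veps m}
\ge\veps\log\frac{et\sqrt{|AD|/m}}{(2\pi)^{k/2}\veps^{(d+1)/2}}=\frac{d+1}2\,\veps.
\end{equation}

Normalize $\Phi$ to agree with $\psi_A$ at one point of $D$. We claim that
\begin{equation}\label{eq:close}
\Phi-\psi_A,\quad\Theta-\psi_A\quad\text{and}\quad\nabla\Theta-\nabla\psi_A\quad\text{are $o(1)$ uniformly on }D.
\end{equation}
Indeed, $\Phi$ and $\Psi$ are convex and uniformly Lipschitz, so along a subsequence they converge to some $\Phi_\infty$ and $\Psi_\infty$. As $\mu$ tends to the uniform measure on $D$, \eqref{eq:sink} gives $\Psi_\infty(w)=\max_{\xi\in D}(\langle\xi,w\rangle-\Phi_\infty(\xi))$. Also $S_\veps\le S_0$, and $S_0\to\avg_D\langle\xi,A\xi\rangle$, where $A$ now denotes the limit matrix. Thus the nonnegative function $\Phi_\infty(\xi)+\Psi_\infty(A\xi)-\langle\xi,A\xi\rangle$ has mean at most zero on $D$, and so it vanishes. It follows that $\Phi_\infty(\xi)=\Psi_\infty(A\xi)=\psi_A(\xi)$ on $D$. In the limit, the maximum defining $\Theta(\xi)$ is attained only at $w=A\xi$, and \eqref{eq:close} follows.

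\paragraph{Selecting the points.}
Fix a sufficiently small $\eta'$, and let $n\to\infty$. Consider the open set
\[
\mathcal R\eqdef\{(\xi,\zeta):\xi\in\operatorname{int}D,\ \Phi(\xi)<\zeta<\Theta(\xi)\}.
\]
Keep a point $(\xi,\zeta)\in X_n\cap\mathcal R$ if all other points of $X_n\cap\mathcal R$ lie strictly above the graph of $\ell_\xi$. By \eqref{eq:cap}, the ordered pairs that violate this condition lie in a compact set of $\lambda\otimes\lambda$-measure at most $\nu t\,\lambda(\mathcal R)=\lambda(\mathcal R)/d$. By the moment assumptions and \eqref{eq:layer}, the lower limit of the expected number of kept points is at least
\[
\Bigl(1-\frac1d\Bigr)\lambda(\mathcal R)\ge\Bigl(1-\frac1d\Bigr)\nu m\,\frac{d+1}2\,\veps
=\beta_d\,\nu^qm^{1/p}|AD|^{\frac1{d+1}}\ge(1-\eta)\beta_d\,\nu^q\bar g^{1/p}(\det A)^{\frac1{d+1}}.
\]

It remains to pass a convex graph through the kept points. Fix a smooth $\chi$ with compact support in $U$ and with $\chi=1$ on $D$. Fix $\delta>0$, depending only on $\eta$ and $\chi$, such that $\psi_{A_n}-\delta\chi$ is convex for large $n$. For each kept point $z=(\xi,\zeta)$, lower $\ell_\xi$ by a constant until its graph passes through $z$, and call the result $\ell_z$. The function
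\[
\max\Bigl\{\psi_{A_n}-\delta\chi,\ \max_z\ell_z\Bigr\}
\]
is convex. Its graph contains every kept point, because such a point lies above the other $\ell_z$ and, by \eqref{eq:close}, above $\psi_{A_n}-\delta$. Again by \eqref{eq:close}, each $\ell_z$ is close to a tangent of $\psi_A$ at a point of $D$, and so it lies below $\psi_{A_n}$ near $\partial U$. Hence the function equals $\psi_{A_n}$ outside a compact subset of $U$.\qed

\end{document}
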